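\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\hgt}{ht}

\title[The zeta-function at prime ordinates]{The Riemann zeta-function at prime ordinates: Non-vanishing and mean values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M06, 11M26; Secondary 11L07, 11L20, 11N36}
\keywords{Riemann zeta-function, discrete moments, non-vanishing, exponential sums over primes, majorant principle}

\begin{document}

\begin{abstract}
In 1954 Putnam showed that the Riemann zeta-function $\zeta(s)$ cannot vanish at every point of a progression $1/2+ihn$, $n\geq1$.
By a theorem of Li and Radziwi\l\l, at least a third of these points are not zeros.
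Such results say nothing about a subsequence of density zero.
We prove that $\zeta(1/2+ip)\neq0$ for a positive proportion of the primes $p$, that the mean value of $\zeta(1/2+ip)$ is $1$, and that its mean square has the expected order of magnitude.
The results are unconditional and have analogues for $1/2+i(hp+t_0)$, with arbitrary $h>0$ and $t_0\in\mathbb{R}$.
\end{abstract}
\maketitle

\section{Introduction and Main results}
\subsection{Introduction}
Let $\zeta(s)$, $s=\sigma+it$, be the Riemann zeta-function, that is, the meromorphic continuation of
\[
\sum_{n\geq1}\frac{1}{n^s},\quad\sigma>1.
\]
The positive ordinates of its non-trivial zeros are believed to be linearly independent over $\mathbb{Q}$.
If this is so, then a vertical arithmetic progression in the upper half of the critical line $1/2+i\mathbb{R}$ contains at most two zeros.
However, no ordinate is known to be irrational, and it is already difficult to show that a given sequence does not consist entirely of zeros.
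Counting does not help, since the number of zeros up to height $T$ is of order $T\log T$.

In 1954 Putnam \cite{Putnam} proved that for no $h>0$ are all the points $1/2+ihn$, $n\geq1$, zeros of $\zeta(s)$.
A quantitative form is due to Lapidus and van Frankenhuijsen \cite[Chapter 9]{LvF}.
Martin and Ng \cite{MartinNg} showed that $\gg x/\log x$ of the first $x$ points of any vertical progression on the critical line are not zeros of a given Dirichlet $L$-function.

\begin{Remark*}
We fix from now on real numbers $h>0$ and $t_0$, and we abbreviate
\[
s_n:=\frac12+i(hn+t_0),\qquad c:=\frac{h}{2\pi}.
\]
No Diophantine condition is imposed on $h$ or $t_0$.
\end{Remark*}

A positive proportion was reached by Li and Radziwi\l\l\ \cite{LiRadziwill}, who proved the following:

{\it For every $h>0$ and $t_0\in\mathbb{R}$,}
\begin{equation}\label{LR}
\liminf_{x\to\infty}\frac1x\#\left\{n\leq x:\zeta(s_n)\neq0\right\}\geq\frac13.
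\end{equation}
Ford, Soundararajan and Zaharescu \cite{FSZ} had obtained the constant $1/2$ under the Riemann hypothesis, and the constant $1$ if the pair correlation conjecture is assumed as well.
Recently Gon\c{c}alves, Kerr, Klurman and Vedana \cite{GKKV} treated the analogous problem in which the progression is replaced by the zero set of a real-rooted trigonometric polynomial.

Closely related is the study of discrete moments.
The first moment of $\zeta(s)$ on progressions was considered by Steuding and Wegert \cite{SteudingWegert}, and the mean square on the critical line was evaluated in \cite{LiRadziwill} and by Kobayashi \cite{Kobayashi}.
To the right of the critical line one can also handle sparser sequences, see for example \cite{DGLS}.

All the above results on the critical line concern sequences of positive density, and most of them rest on a Poisson summation formula.
The primes have neither property.
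In particular, neither \eqref{LR} nor its conditional improvements exclude that $\zeta(s_p)=0$ for every prime $p$.
As far as we know, it has been open whether $\zeta(1/2+ip)\neq0$ for infinitely many primes.

\subsection{Main results}
We answer this question with a positive proportion.

\begin{Theorem}\label{Nonvanishing}
There is an absolute constant $c_0>0$ such that, for every $h>0$ and $t_0\in\mathbb{R}$,
\[
\liminf_{x\to\infty}\frac{1}{\pi(x)}\#\left\{p\leq x:|\zeta(s_p)|\geq\frac{c_0}{\sqrt{\log p}}\right\}\geq c_0.
\]
In particular, $\zeta(s_p)\neq0$ for a positive proportion of the primes.
\end{Theorem}

\begin{Theorem}\label{Meanvalue}
For every $h>0$ and $t_0\in\mathbb{R}$,
\[
\lim_{x\to\infty}\frac{1}{\pi(x)}\sum_{p\leq x}\zeta(s_p)=\sum_{\substack{m\geq1\\ c\log m\in\mathbb{Q}}}\frac{\mu(q_m)}{\varphi(q_m)}\,\frac{1}{m^{1/2+it_0}},
\]
where $q_m$ is the denominator of $c\log m$.
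If $h$ is algebraic, then the limit equals $1$.
\end{Theorem}

The series runs over the powers of a single integer.
For instance, the limit is $(1+2^{-1/2})^{-1}$ when $h=\pi/\log2$ and $t_0=0$.

\begin{Theorem}\label{Meansquare}
For every $h>0$ and $t_0\in\mathbb{R}$ we have, as $x\to\infty$,
\[
\frac{1}{\pi(x)}\sum_{p\leq x}|\zeta(s_p)|^2\asymp\log x.
\]
\end{Theorem}

The three theorems have a common source: in a sum over primes, $\zeta(s)$ may be replaced by a very short partial sum.
We fix a smooth function $W\geq0$ which is supported in $[1,2]$ and satisfies $\int W(x)\,dx/x=1$, and we put
\[
\zeta_Y(s):=\int_1^2W(x)\sum_{m\leq xY}\frac{1}{m^s}\,\frac{dx}{x}.
\]
The coefficients of this Dirichlet polynomial lie in $[0,1]$.
They equal $1$ for $m\leq Y$ and vanish for $m\geq2Y$.

\begin{Theorem}\label{Approximation}
For every $0<\eta<1/2$ there is $\delta>0$, depending only on $\eta$, such that
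\[
\sum_{N<p\leq2N}(\log p)\,e^{2\pi i\theta p}\left(\zeta(s_p)-\zeta_{N^\eta}(s_p)\right)\ll_{h,t_0,\eta}N^{1-\delta}
\]
uniformly in $\theta\in\mathbb{R}$.
\end{Theorem}

This cannot be proved term by term.
A block of $\zeta(s)$ of length $M=N^{1/2}$ requires a saving of more than $N^{1/4}$ in the exponential sums over primes, while Vinogradov's estimate saves at most $N^{1/5}$.
We therefore keep the block intact and estimate bilinear sums over $n=ab$.
The majorant principle shortens the range of $b$ to little more than $M$.
At this lower height the functional equation turns the block into a much shorter sum, which settles the case where $a$ is below $M^{1/2}$ by a small power.
A smooth variable $a$ above $M^{1/2}$ by a small power is treated by Diophantine approximation.
The two ranges just fail to meet, and Lemma \ref{Bracket} closes the gap.

The short polynomials that remain are controlled, for every $h$, by the determinant method of Bombieri and Pila and by an enveloping sieve.
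Theorem \ref{Nonvanishing} then follows by comparing two mollified moments, as in \cite{LiRadziwill,MartinNg}.

\subsection{Structure and notations}
Section \ref{Tools} lists the known results which we need.
Section \ref{Long} deals with long Dirichlet polynomials and ends with the proof of Theorem \ref{Approximation}.
Section \ref{Short} deals with short ones, and the other three theorems are deduced in Section \ref{Proofs}.
The last section contains an extension to subsets of the primes.

Throughout, $N$ is a large real number and $L:=\log N$.
We write $e(x):=e^{2\pi ix}$, so that $m^{-ihn}=e(-cn\log m)$, and $\|x\|$ for the distance from $x$ to $\mathbb{Z}$.
The notation $n\sim N$ means $N<n\leq2N$.
The height of a reduced fraction $x=r/r'>0$ is $\hgt(x):=\max(r,r')$.
Unless they are called absolute, implied constants may depend on $h$, $t_0$, $\eta$ and $\varepsilon$.
They never depend on $\theta$.

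\section{Exponential sums and sieve majorants}\label{Tools}
We start with three forms of van der Corput's method.
For (1) and (3) see \cite[Lemmas 2.5 and 3.6]{GrahamKolesnik}, and for (2) see \cite[Theorems 5.9, 5.11 and 5.13]{Titchmarsh}.

\begin{Theorem*}[van der Corput]\
\begin{enumerate}
\item If the complex numbers $z_a$ vanish unless $a\sim A$, and $1\leq R\leq A$ is an integer, then
\[
\Big|\sum_az_a\Big|^2\ll\frac AR\sum_{|r|<R}\Big(1-\frac{|r|}R\Big)\sum_az_a\overline{z_{a+r}}.
\]
\item Let $k\geq2$ be fixed. If $f$ is real and smooth, and $|f^{(k)}|\asymp\lambda$ on an interval $I$ of length $O(J)$, where $J\geq1$, then
\begin{equation}\label{Derivativetest}
\sum_{n\in I}e(f(n))\ll J\lambda^{1/(2^k-2)}+J^{1-2^{2-k}}\lambda^{-1/(2^k-2)}.
\end{equation}
\item If $f$ is real and smooth on $[Q,2Q]$, with $f''\asymp\Phi Q^{-2}$ positive, $f'''\ll\Phi Q^{-3}$ and $f^{(4)}\ll\Phi Q^{-4}$, then
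\begin{equation}\label{Bprocess}
\sum_{n\sim Q}e(f(n))=\sum_{\ell}\frac{e(f(x_\ell)-\ell x_\ell+1/8)}{\sqrt{f''(x_\ell)}}+O\Big(\log\Big(2+\frac\Phi Q\Big)+\frac{Q}{\sqrt\Phi}\Big),
\end{equation}
where $\ell$ runs over the integers for which $f'(x_\ell)=\ell$ has a solution $x_\ell\in(Q,2Q]$.
\end{enumerate}
\end{Theorem*}

The next result is a discrete form of a principle which goes back to Wiener, see \cite[Chapter 7]{Montgomery}.

\begin{Theorem*}[Majorant principle]
Let $x_j$ be finitely many real numbers and let $|a_j|\leq A_j$.
Then, for all $Q\in\mathbb{N}$ and $b_0\in\mathbb{Z}$,
\[
\sum_{|b-b_0|\leq Q/2}\Big|\sum_ja_je(bx_j)\Big|^2\leq2\sum_{|q|\leq Q}\Big|\sum_jA_je(qx_j)\Big|^2.
\]
\end{Theorem*}
To see this, one inserts the weight $2\max(0,1-|b-b_0|/Q)$ on the left, expands the square and uses that the Fej\'er kernel is non-negative.

The numbers $c\log m$, $M\leq m\leq2M$, split into $O(1)$ sets which are $\gg1/M$ spaced modulo $1$.
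Hence the large sieve \cite[Theorem 7.7]{IwaniecKowalski} gives, for $X\geq1$,
\begin{equation}\label{Largesieve}
\sum_{n\leq X}\Big|\sum_{M\leq m\leq2M}a_mm^{-ihn}\Big|^2\ll(X+M)\sum_m|a_m|^2.
\end{equation}

We turn to the primes and put
\[
S(\alpha):=\sum_{p\sim N}(\log p)e(\alpha p).
\]
The following estimates are \cite[Lemma 2.2 and Theorem 3.1]{Vaughan}.

\begin{Theorem*}[Vinogradov]
If $|\alpha-u/q|\leq q^{-2}$ with $(u,q)=1$ and $q\leq N$, and if $1\leq X\leq N$, then
\begin{gather}
\sum_{b\leq X}\min\Big(\frac Nb,\frac1{\|b\alpha\|}\Big)\ll\Big(\frac Nq+X+q\Big)L,\label{Minsum}\\
S(\alpha)\ll\big(Nq^{-1/2}+N^{4/5}+N^{1/2}q^{1/2}\big)L^4.\label{Minor}
\end{gather}
\end{Theorem*}
If instead $\alpha=u/q+\beta$ with $(u,q)=1$ and $\max(q,N|\beta|)\leq L^{24}$, then the Siegel--Walfisz theorem yields \cite[Lemma 3.1]{Vaughan}
\begin{equation}\label{Major}
S(\alpha)=\frac{\mu(q)}{\varphi(q)}\sum_{n\sim N}e(\beta n)+O(NL^{-8}).
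\end{equation}
To decompose the von Mangoldt function we use the identity of \cite{HeathBrown}.

\begin{Theorem*}[Heath-Brown]
If $J\in\mathbb{N}$ and $n\leq z^J$, then
\[
\Lambda(n)=\sum_{j=1}^J(-1)^{j-1}\binom Jj\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\ m_1,\dots,m_j\leq z}}\mu(m_1)\cdots\mu(m_j)\log n_1.
\]
\end{Theorem*}

Lastly, we need the enveloping sieve of Ramar\'e and Ruzsa \cite{RamareRuzsa}, in the form given by Green and Tao \cite[Proposition 3.1]{GreenTao}.

\begin{Theorem*}[Enveloping sieve]
For every large integer $z$ there is a function $\nu:\mathbb{Z}\to[0,\infty)$ such that $\nu(p)\gg\log z$ for all primes $p>z$, and
\[
\nu(n)=\sum_{q\leq z^2}\sum_{\substack{u\bmod q\\(u,q)=1}}\varpi(u/q)e(-un/q),\qquad\varpi(u/q)\ll q^{-1/3}.
\]
The implied constants are absolute.
\end{Theorem*}

\section{Long Dirichlet polynomials}\label{Long}
In this section $V(x)$ stands for either $W(x)$ or $W(x)x^{-it_0}$, and $\widetilde V(z):=\int_0^\infty V(x)x^{z-1}dx$.
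The blocks of $\zeta(s)$ are
\[
D_V(t;M):=\sum_{m\geq1}V\Big(\frac mM\Big)m^{-1/2-it}.
\]
We first record how the functional equation acts on them.

\begin{Lemma}\label{Reflection}
Let $M\geq1$, $t\geq1$ and $\tau:=t/2\pi$. Then
\[
D_V(t;M)=e\Big(\tau-\tau\log\tau+\frac18\Big)\sum_{k\geq1}V\Big(\frac{\tau}{kM}\Big)k^{-1/2+it}+O\big(t^{-1/2}+M^{1/2}t^{-3}\big).
\]
\end{Lemma}
\begin{proof}
Let $s=1/2+it$.
We apply Mellin inversion to both sums and move the contours to the imaginary axis, crossing a pole at $z=1-s$ and at $z=-s$, respectively.
Since $\widetilde V$ decays rapidly in vertical strips, this gives
\begin{align*}
D_V(t;M)&=\frac1{2\pi}\int_{\mathbb{R}}\widetilde V(iv)M^{iv}\zeta(s+iv)\,dv+O(M^{1/2}t^{-3}),\\
\sum_{k\geq1}V\Big(\frac{\tau}{kM}\Big)k^{s-1}&=\frac1{2\pi}\int_{\mathbb{R}}\widetilde V(iv)\Big(\frac M\tau\Big)^{iv}\zeta(1-s-iv)\,dv+O(t^{-1}).
\end{align*}
Now $\zeta(s+iv)=\chi(s+iv)\zeta(1-s-iv)$, where
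\[
\chi(s+iv)=e\Big(\tau-\tau\log\tau+\frac18\Big)\tau^{-iv}+O\Big(\frac{1+v^2}{t}\Big).
\]
This is Stirling's formula for $|v|\leq t/2$, and it is trivial otherwise.
The lemma follows from $\zeta(1-s-iv)\ll(t+|v|)^{1/2}$.
\end{proof}

The dual sums lead to the phases
\begin{equation}\label{Phase}
f_a(b):=c\big((a+r)b\log((a+r)b)-ab\log(ab)\big)+(\beta a+\gamma)b,
\end{equation}
where $r\in\mathbb{N}$ and $\beta,\gamma\in\mathbb{R}$.
As $f_a''(b)=cr/b$, the case $k=2$ of \eqref{Derivativetest} gives
\begin{equation}\label{Crude}
\sum_{b\sim Q}e(f_a(b))\ll(rQ)^{1/2},\qquad Q\geq1/2.
\end{equation}
For small $r$ we can gain a factor $r$ by summing over $a$ as well.

\begin{Lemma}\label{Bracket}
Let $1\leq r\leq A^{1/144}$ and $A^{3/2}\leq Q\leq A^{12/5}$, and let $I\subseteq(A,2A]$ be an interval.
Then, uniformly in $\beta$ and $\gamma$,
\[
\sum_{a\in I}\sum_{b\sim Q}e(f_a(b))\ll A(Q/r)^{1/2}.
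\]
\end{Lemma}
\begin{proof}
We may assume that $A$ is large.
With $\psi(a):=\exp\big(-\int_0^1\log(a+ry)\,dy\big)$ we have
\[
f_a(b)=crb\log b+\big(cr-cr\log\psi(a)+\beta a+\gamma\big)b.
\]
The solution of $f_a'(x)=\ell$ is therefore
\[
x=x(a,\ell):=\psi(a)\exp\Big(\frac{\ell-\beta a-\gamma}{cr}-2\Big),
\]
and at this point $f_a(x)-\ell x=-crx$.
We apply \eqref{Bprocess} with $\Phi=rQ$.
The error terms add up to $O(A(Q/r)^{1/2})$, and the main terms have amplitude $(x/cr)^{1/2}$.
By partial summation it suffices to prove that
\begin{equation}\label{Omegasum}
\sum_{(a,\ell)\in\Omega}e(-crx(a,\ell))\ll A,\qquad\Omega:=\{(a,\ell)\in\mathbb{Z}^2:a\in I,\ Q<x(a,\ell)\leq Q'\},
\end{equation}
for every $Q'\in[Q,2Q]$.

The set $\Omega$ is a thin strip, and we cut it into long progressions.
Let $J:=A^{1/2}$.
For a vector $\mathbf{v}=(v_1,v_2)\in\mathbb{N}\times\mathbb{Z}$ put
\[
\xi:=\frac{v_2-\beta v_1}{cr},\qquad\rho:=|\xi|+\frac{v_1}{A}.
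\]
By Dirichlet's theorem there is a vector with $v_1\leq J$ and $|v_2-\beta v_1|\leq1/J$, so that $\rho\ll1/J$.
After replacing it by a positive multiple we have $\rho\asymp1/J$.

Consider a coset of $\mathbb{Z}\mathbf{v}$ which contains a point $(a_0,\ell_0)\in\Omega$, and let
\[
\Psi(j):=cr\,x(a_0+jv_1,\ell_0+jv_2)=\Psi(0)\,e^{\xi j}\,\frac{\psi(a_0+jv_1)}{\psi(a_0)}.
\]
The points of the coset with $0\leq j\leq J$ satisfy $a\asymp A$ and $x(a,\ell)\asymp Q$.
Only $O(Ar)$ lattice points have these two properties.
Hence $O(Ar/J)$ cosets meet $\Omega$.

Since $\log\Psi$ is convex, the real numbers $j$ with $a_0+jv_1\in I$ and $crQ<\Psi(j)\leq crQ'$ form at most two intervals.
On them $|j|v_1\leq A$ and $e^{\xi j}\asymp1$, so their length is $O(J)$.
Next, $z\psi(z)=1+O(r/A)$ in the complex disc $|z-a|\leq a/2$ for every $a\in I$, and Cauchy's formula gives
\[
\psi^{(n)}(a)=(-1)^nn!\,a^{-n}\psi(a)\big(1+O(r/A)\big),\qquad n\leq6.
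\]
By the Leibniz rule, with $a=a_0+jv_1$,
\[
\frac{\Psi^{(6)}(j)}{\Psi(j)}=6!\sum_{n=0}^6\frac{\xi^n}{n!}\Big(-\frac{v_1}{a}\Big)^{6-n}+O\Big(\frac rA\rho^6\Big).
\]
The form $\sum_{n\leq6}X^nY^{6-n}/n!$ is positive definite, because a Taylor polynomial of $e^X$ of even degree has no real zeros.
It follows that $\Psi^{(6)}\asymp\lambda:=rQJ^{-6}$ on our intervals, and the hypotheses give $J^{-3}\leq\lambda\leq J^{-1}$.
By \eqref{Derivativetest} with $k=6$, each coset contributes
\[
\ll J^{1-1/62}+J^{15/16+3/62}\ll J^{1-1/72}.
\]
The sum in \eqref{Omegasum} is thus $\ll rA^{1-1/144}\leq A$.
\end{proof}

For the rest of the section we fix $0<\eta<1/2$ and let
\[
\kappa:=10^{-4},\qquad N^\eta\leq M\leq3hN,\qquad F(n):=e(\theta n)D_V(hn;M).
\]

\begin{Lemma}\label{TypeII}
Let $M^{1/5}\leq A\leq M^{1/2+\kappa}$, and let the numbers $|\alpha_a|\leq1$ be supported on $a\sim A$.
If $A>M^{9/20}$, assume that $\alpha$ is the indicator function of an interval.
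Then, for every $B\geq1/2$,
\[
\sum_{b\sim B}\Big|\sum_a\alpha_aF(ab)\Big|^2\ll A^2BM^{-\kappa}.
\]
\end{Lemma}
\begin{proof}
Let $Q_0:=\lfloor M^{1+\kappa}\rfloor$, and suppose first that $B=Q\leq Q_0$.
We apply Lemma \ref{Reflection} with $t=hab\gg M^{1/5}$.
Its error term is $O(A^{-1/2})$ and contributes $O(AQ)$, which is acceptable.
In the dual sum only $K/2<k\leq4K$ can occur, where $K:=cAQ/M$, and we may assume that this range contains a positive integer.
We separate the variables by
\[
V\Big(\frac{cab}{kM}\Big)=\frac1{2\pi}\int_{\mathbb{R}}\widetilde V(iv)\Big(\frac{kM}{cab}\Big)^{iv}dv.
\]
If $A\leq M^{9/20}$, we absorb the factor $a^{-iv}$ into $\alpha_a$.
Otherwise we remove it by partial summation, at the cost of a factor $1+|v|$.
By Minkowski's inequality it is now enough to prove the bound, uniformly in $v,\theta'\in\mathbb{R}$, with $F$ replaced by
\[
G(n):=e(\theta'n-cn\log n)\sum_{K/2<k\leq4K}k^{-1/2+iv+ihn}.
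\]

We use part (1) of van der Corput's theorem with $R:=\lfloor A^{1/144}\rfloor$.
The product $G(ab)\overline{G((a+r)b)}$ is a sum over $k,k'$ of terms $(kk')^{-1/2}(k/k')^{iv}e(f_a(b))$, with $f_a$ as in \eqref{Phase}, $\beta=c\log(k/k')$ and $\gamma=-r(\theta'+c\log k')$.
Hence
\[
\sum_{b\sim Q}\Big|\sum_a\alpha_aG(ab)\Big|^2\ll\frac AR\sum_{a\sim A}\sum_{b\sim Q}|G(ab)|^2+\frac{AK}{R}\sum_{1\leq r<R}\sup_{\beta,\gamma}\Big|\sum_a\alpha_a\overline{\alpha_{a+r}}\sum_{b\sim Q}e(f_a(b))\Big|.
\]
By the divisor bound and \eqref{Largesieve}, the first term is $\ll A^2QM^{\varepsilon}/R\ll A^2QM^{\varepsilon-1/720}$.

If $A\leq M^{9/20}$ or $Q\leq A^{3/2}$, then $AQ^{1/2}/M\leq M^{-1/21}$.
By \eqref{Crude} the second term is then
\[
\ll A^2Q\cdot\frac{AQ^{1/2}}{M}R^{1/2}\ll A^2QM^{-1/21+1/288}.
\]
In the remaining case $A>M^{9/20}$ and $A^{3/2}<Q\leq M^{1+\kappa}\leq A^{12/5}$, and $\alpha_a\overline{\alpha_{a+r}}$ is the indicator function of an interval.
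By Lemma \ref{Bracket} the second term is
\[
\ll A^2Q\cdot\frac{AQ^{1/2}}{M}R^{-1/2}\ll A^2QM^{3\kappa/2-1/640}.
\]
All three bounds are $O(A^2QM^{-\kappa})$.

Suppose now that $B>Q_0$.
As a function of $b$, the sum over $a$ is a trigonometric polynomial with frequencies $a(\theta-c\log m)$ and with coefficients bounded by $W(m/M)m^{-1/2}$.
Let $F_+$ be the function $F$ which belongs to $V=W$.
We cover $(B,2B]$ by $O(B/Q_0)$ intervals of length $Q_0$, and the majorant principle gives
\[
\sum_{b\sim B}\Big|\sum_a\alpha_aF(ab)\Big|^2\ll\frac B{Q_0}\sum_{|q|\leq Q_0}\Big|\sum_{a\sim A}F_+(aq)\Big|^2.
\]
The term $q=0$ of the last sum is $O(A^2M)$.
Since $F_+(-n)=\overline{F_+(n)}$, the first part of the proof, applied to dyadic ranges of $q$, bounds the other terms by $O(A^2Q_0M^{-\kappa})$.
As $M\ll Q_0M^{-\kappa}$, the lemma follows.
\end{proof}

\begin{Lemma}\label{TypeI}
Let $A>M^{1/2+\kappa}$, $B\geq1/2$ and $AB\asymp N$, and let $I\subseteq(A,2A]$ be an interval.
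Then
\[
\sum_{b\sim B}\Big|\sum_{a\in I}F(ab)\Big|\ll NM^{-\kappa/2}.
\]
\end{Lemma}
\begin{proof}
Suppose first that $M>N^{9/10}$, so that $A>N^{9/20}$.
Lemma \ref{Reflection} replaces $F(ab)$ by a sum over $k\ll N^{1/10}$, with error $O(N^{-1/2})$.
For fixed $b$ and $k$ the weight has bounded variation in $a$, and the phase has third derivative $cb/a^2\asymp N/A^3$.
By \eqref{Derivativetest} the sum over $a$ is $\ll A(N^{1/6}A^{-1/2}+N^{-1/6})\ll AN^{-7/120}$.
Since $\sum_kk^{-1/2}\ll N^{1/20}$, the total is $O(N^{1-1/120})$.

Let now $M\leq N^{9/10}$ and $P:=NM^{-1/2-\kappa}$.
Then $B\ll P$ and $M/P\leq M^{2/5}$.
For each $m\sim M$ we choose a reduced fraction $u/q$, with $q=q(m)\leq P$, such that
\begin{equation}\label{Dirichlet}
\Big|\theta-c\log m-\frac uq\Big|\leq\frac1{qP}.
\end{equation}
Summing the geometric series in $a$ and using \eqref{Minsum}, we obtain
\[
\sum_{b\sim B}\Big|\sum_{a\in I}F(ab)\Big|\ll LM^{-1/2}\sum_{m\sim M}\Big(\frac N{q(m)}+P\Big).
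\]
This is $O(NL^2M^{-\kappa})$, provided that
\begin{equation}\label{Count}
\#\{m\sim M:q(m)\sim Q\}\ll QM^{1/2-\kappa},\qquad Q\geq1/2.
\end{equation}

If $Q\geq M^{1/2+\kappa}$, then \eqref{Count} is trivial.
In general, \eqref{Dirichlet} implies that
\[
|m-\phi_q(u)|\ll M^{2/5}/Q,\qquad\phi_q(u):=\exp\big((\theta-u/q)/c\big).
\]
For each $q\sim Q$, the integer $u$ lies in an interval of length $O(Q)$ on which $\phi_q\asymp M$.
The left-hand side of \eqref{Count} is therefore $\ll Q^2+QM^{2/5}$, which suffices if $Q\leq M^{1/2-\kappa}$.

It remains to consider $M^{1/2-\kappa}<Q<M^{1/2+\kappa}$.
Here $(u,q)$ determines $m$, and $\|\phi_q(u)\|\leq1/(2J)$ with $J:=\lfloor M^{2\kappa}\rfloor$.
We majorize this condition by the Fej\'er kernel.
For given $q$, the number of such $u$ is then
\[
\ll\frac QJ+\max_{1\leq j\leq J}\Big|\sum_ue(j\phi_q(u))\Big|.
\]
We have $|j\phi_q'''|\asymp jM/Q^3$, which lies between $M^{-1/2-3\kappa}$ and $M^{-1/2+5\kappa}$.
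By \eqref{Derivativetest} the sum over $u$ is $O(QM^{-1/13})$.
Summing over $q$, we get the bound $Q^2M^{-2\kappa}\leq QM^{1/2-\kappa}$, and \eqref{Count} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Approximation}]
We first show that
\begin{equation}\label{Block}
\sum_{p\sim N}(\log p)F(p)\ll NM^{-\kappa/20}.
\end{equation}
Let $\Delta:=M^{-\kappa/8}$.
Choose a smooth function $0\leq\phi\leq1$ which is supported in $[1,2]$, equals $1$ on $[1+\Delta,2-\Delta]$ and satisfies $\phi^{(j)}\ll\Delta^{-j}$ for $j\leq3$.
By the Cauchy--Schwarz inequality and \eqref{Largesieve},
\[
\sum_{p\sim N}(\log p)F(p)=\sum_n\Lambda(n)\phi(n/N)F(n)+O(NL\Delta^{1/2}).
\]
We insert Heath-Brown's identity with $J=\lceil6/\eta\rceil$ and $z=(2N)^{1/J}\leq M^{1/5}$, and we split every variable into ranges $(N_l,2N_l]$ with $N_l\geq1/2$.
There are $O(L^{2J})$ boxes which meet the support of $\phi(n/N)$, and for each of them $\prod_lN_l\asymp N$.
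Mellin inversion replaces $\phi(n/N)$ by $(n/N)^{-iv}$, where
\[
\int_{\mathbb{R}}(1+|v|)|\widetilde\phi(iv)|\,dv\ll\Delta^{-2}.
\]

If some $N_l$ is at least $M^{1/5}$, then the corresponding variable $a$ carries no M\"obius factor.
Its weight is $a^{-iv}$ or $a^{-iv}\log a$, and we remove it by partial summation.
Otherwise some subproduct of the $N_l$ lies in $[M^{1/5},M^{2/5}]$, and we let $a$ be the product of the corresponding variables.
Then $a$ has coefficients $O(N^\varepsilon)$ and runs over $O(1)$ ranges $a\sim A$ with $M^{1/5}\leq A\leq M^{9/20}$.

In both cases the product $b$ of the other variables has coefficients $O(N^\varepsilon)$ and runs over $O(1)$ ranges $b\sim B$ with $AB\asymp N$.
By Lemma \ref{TypeI}, or by Lemma \ref{TypeII} and the Cauchy--Schwarz inequality, the sum over the box is $\ll(1+|v|)N^{1+\varepsilon}M^{-\kappa/2}$.
Altogether we obtain the bound $N^{1+\varepsilon}M^{-\kappa/4}+NLM^{-\kappa/16}$, which proves \eqref{Block}.

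Next, a change of variables shows that
\begin{equation}\label{Partition}
\zeta_Y(1/2+it)=\int_0^YD_W(t;M)\frac{dM}{M}.
\end{equation}
The simplest approximation to $\zeta(s)$, see \cite[Theorem 4.11]{Titchmarsh}, gives
\begin{equation}\label{Truncation}
\zeta(s_p)=\zeta_{3hN}(s_p)+O(N^{-1/2}),\qquad p\sim N.
\end{equation}
Moreover, $D_W(hp+t_0;M)=M^{-it_0}D_V(hp;M)$ for $V(x)=W(x)x^{-it_0}$.
Integrating \eqref{Block} over $N^\eta\leq M\leq3hN$, we obtain the theorem with $\delta=\kappa\eta/20$.
\end{proof}

\section{Short Dirichlet polynomials}\label{Short}
We measure how well a real number $\alpha$ is approximated by fractions $u/q$ through
\[
H(\alpha):=\min\Big(N^{1/3},\ \min_{u/q}\max\big(q,N|\alpha-u/q|\big)\Big),\qquad w(\alpha):=H(\alpha)^{-1/3}.
\]
If $\alpha$ is a fixed irrational number, then $w(\alpha)\to0$ as $N\to\infty$.

\begin{Lemma}\label{Sbound}
We have $S(\alpha)\ll Nw(\alpha)$.
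\end{Lemma}
\begin{proof}
Let $H=H(\alpha)$ and $H_1:=\max(H/2,L^{24})$.
We write $\alpha=u/q+\beta$ with $(u,q)=1$, $q\leq N/H_1$ and $|\beta|\leq H_1/(qN)$.
If $q>H_1$, then \eqref{Minor} gives $S(\alpha)\ll NH_1^{-1/2}L^4\leq NH_1^{-1/3}$.
Otherwise $H\leq\max(q,N|\beta|)\leq H_1$, which forces $H_1=L^{24}$.
By \eqref{Major} we then have
\[
S(\alpha)\ll\frac{N}{\varphi(q)(1+N|\beta|)}+NL^{-8}\ll NH^{-1/3}.\qedhere
\]
\end{proof}

We now show that $c\log x$ is rarely close to a fraction when $x$ is rational.
The argument is a version of the determinant method of Bombieri and Pila \cite{BombieriPila,Pila}.

\begin{Lemma}\label{Determinant}
There is an absolute constant $C>2$ with the following property.
For $H\geq1$ and $\theta\in\mathbb{R}$, there are $O(H^{1/60})$ rationals $x>0$ with $\hgt(x)\leq H$ for which $\theta-c\log x$ is within $H^{-C}$ of a fraction with denominator at most $H$.
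\end{Lemma}
\begin{proof}
Put $d:=400$, $n:=d^2$ and $C:=n^2+4nd$.
We may assume that $0\leq\theta<1$ and that $H$ is large.
It suffices to show that an interval $[v_0,v_0+H^{-1/61}]$ with $|v_0|\leq\log H$ contains fewer than $n$ of the numbers $\log x$.
Suppose that it contains $n$ distinct numbers $\log x_k=v_0+v_k$, $1\leq k\leq n$, and let $y_k$ be the corresponding fractions.
We consider the $n\times n$ determinants
\[
\mathcal{D}:=\det\big(x_k^jy_k^l\big),\qquad\mathcal{D}^*:=\det\big(x_k^j(\theta-c\log x_k)^l\big),
\]
whose rows are indexed by $k$ and whose columns are indexed by $0\leq j,l<d$.
Column operations give
\[
|\mathcal{D}^*|=(ce^{v_0})^{n(d-1)/2}\,\big|\det\big(e^{jv_k}v_k^l\big)\big|.
\]

The last determinant is an alternating entire function of $v_1,\dots,v_n$.
It is therefore $\prod_{k<k'}(v_{k'}-v_k)$ times an entire function, whose value at the origin is a non-zero multiple of the Wronskian of the functions $e^{jv}v^l$ at $v=0$.
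This Wronskian does not vanish, because the functions are a fundamental system of a linear differential equation with constant coefficients.
Hence the determinant has the same order of magnitude as the product.
Since $H^{-2}\ll|v_k-v_{k'}|\leq H^{-1/61}$ for $k\neq k'$, we get
\[
H^{-nd-n^2}\ll|\mathcal{D}^*|\ll H^{nd-n(n-1)/122}=o(H^{-2nd}).
\]

The entries of both determinants are $O(H^{2d})$, and corresponding entries differ by $O(H^{2d-C})$.
Thus $\mathcal{D}-\mathcal{D}^*\ll H^{2nd-C}=H^{-2nd-n^2}$, and so $0<|\mathcal{D}|<H^{-2nd}$.
This is impossible, since $\mathcal{D}$ is a rational number with denominator at most $H^{2nd}$.
\end{proof}

We define the absolute constant $\eta_0:=1/(6C+6)$.

\begin{Lemma}\label{Resonance}
Uniformly in $y\geq1$ and $\theta\in\mathbb{R}$,
\[
\sum_{\substack{x\in\mathbb{Q},\ x>0\\ y<\hgt(x)\leq N^{\eta_0}}}\frac{w(\theta-c\log x)}{\hgt(x)^{2/5}}\ll y^{-3/10}.
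\]
\end{Lemma}
\begin{proof}
Let $1\leq X\leq N^{\eta_0}$ and $H:=X^6$, so that $H<N^{1/3}$ and $H/N\leq H^{-C}$.
By Lemma \ref{Determinant}, only $O(X^{1/10})$ rationals of height at most $X$ satisfy $H(\theta-c\log x)\leq H$.
There are at most $X^2$ others, and each of them has $w(\theta-c\log x)\leq X^{-2}$.
Hence $\sum_{\hgt(x)\leq X}w(\theta-c\log x)\ll X^{1/10}$, and we sum over dyadic ranges of the height.
\end{proof}

Together with the enveloping sieve, this yields a mean value estimate over primes which loses no logarithm.

\begin{Lemma}\label{Sievebound}
Let $G(s)=\sum_{k\leq N^{3/4}}g(k)k^{-s}$, and assume that
\[
\sum_{k\geq1}\frac{|g(rk)|^2}{k}\leq\mathcal{B}r^{1/5}\qquad\text{for all }r\in\mathbb{N}.
\]
If $N$ is large in terms of $h$, then $\sum_{p\sim N}(\log p)|G(s_p)|^2\ll\mathcal{B}N$ with an absolute implied constant.
\end{Lemma}
\begin{proof}
Let $\nu$ be the enveloping sieve with $z:=\lfloor N^{\eta_0/20}\rfloor$.
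We fix a Schwartz function $\Phi\geq0$ with $\Phi\geq1$ on $[1,2]$ whose Fourier transform is supported in $[-1,1]$, and we put
\[
T(\alpha):=\sum_{n\in\mathbb{Z}}\nu(n)\Phi(n/N)e(\alpha n).
\]
By Poisson summation, $T(\alpha)=0$ unless $\alpha$ is within $1/N$ of a reduced fraction $u/q$ with $q\leq z^2$.
Such a fraction is unique, and then $T(\alpha)\ll Nq^{-1/3}\leq Nw(\alpha)$.
We majorize $\log p$ by a multiple of $\nu(p)\Phi(p/N)$ and expand the square.
Writing the two variables as $kr$ and $kr'$ with $(r,r')=1$, and applying the Cauchy--Schwarz inequality in $k$, we get
\begin{equation}\label{Expanded}
\sum_{p\sim N}(\log p)|G(s_p)|^2\ll\mathcal{B}\sum_{\substack{rr'\leq N^{3/2}\\(r,r')=1}}\frac{|T(-c\log(r/r'))|}{(rr')^{2/5}}.
\end{equation}
So far all implied constants are absolute.

The numbers $\log(r/r')$ with $rr'\sim Z$ are $\gg1/Z$ apart from each other, and only $O(z^4L)$ fractions $u/q$ are relevant.
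Hence $O(z^4L(1+Z/N))$ terms with $rr'\sim Z$ are non-zero.
The terms of height larger than $N^{\eta_0}$ therefore contribute
\[
\ll Nz^4L\big(N^{-2\eta_0/5}+N^{-1/10}\big)=o(N)
\]
to the last sum in \eqref{Expanded}.
The other terms contribute at most an absolute constant times
\[
N\sum_{\hgt(x)\leq N^{\eta_0}}\frac{w(-c\log x)}{\hgt(x)^{2/5}}.
\]
For fixed $x$ we have $w(-c\log x)\to0$ unless $c\log x\in\mathbb{Q}$.
The positive rationals with this property form a subgroup of rank at most one of a free abelian group, so they are the integral powers of a single number.
By Lemma \ref{Resonance}, the upper limit of the last sum as $N\to\infty$ is at most $\sum_{j\in\mathbb{Z}}2^{-2|j|/5}$.
\end{proof}

\section{Proofs of the main results}\label{Proofs}
We now fix $\eta:=\eta_0/3$, $Y:=N^\eta$ and $\delta:=\kappa\eta/20$, so that Theorem \ref{Approximation} holds with these absolute constants.
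Let $0\leq f_0\leq1$ be a fixed smooth function which equals $1$ on $(-\infty,\delta/2]$ and vanishes on $[\delta,\infty)$.
Our mollifier is
\[
\mathcal{M}(s):=\sum_{l\geq1}\mu(l)f_0\Big(\frac{\log l}{L}\Big)l^{-s}.
\]

\begin{Lemma}\label{Secondmoments}
If $N$ is large in terms of $h$ and $t_0$, then, with absolute implied constants,
\[
\sum_{p\sim N}(\log p)|\zeta(s_p)\mathcal{M}(s_p)|^2\ll N,\qquad\sum_{p\sim N}(\log p)\big(|\zeta(s_p)|^2+|\mathcal{M}(s_p)|^2\big)\ll NL.
\]
\end{Lemma}
\begin{proof}
We need an approximate functional equation whose weights are smooth on the logarithmic scale.
Fix a real smooth function $U$ which equals $1$ on $(-\infty,2/5]$ and vanishes on $[3/5,\infty)$, and put
\begin{align*}
f^+(v)&:=\int_1^2W(x)\,U\Big(v-\frac{\log x}L\Big)\frac{dx}x,\\
f^-_\lambda(v)&:=\int_1^2W(x)\Big(1-U\Big(\lambda-v-\frac{\log x}L\Big)\Big)\frac{dx}x.
\end{align*}
We write $Z[f](s):=\sum_mf(\log m/L)m^{-s}$.
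In \eqref{Partition} and \eqref{Truncation} we split the integrand by means of the weights $U(\log M/L)$ and $1-U(\log M/L)$, and we apply Lemma \ref{Reflection} to the second part.
This gives
\[
|\zeta(s_p)|\leq|Z[f^+](s_p)|+|Z[f^-_{\lambda}](s_p)|+O(N^{-1/2}L),\qquad\lambda=\frac1L\log\frac{hp+t_0}{2\pi}.
\]
The error term is negligible, since $\mathcal{M}(s_p)\ll N^{\delta/2}$.
As $|\lambda-1|\leq1/100$, we can remove the dependence of $\lambda$ on $p$ by
\[
|Z[f^-_\lambda](s_p)|\leq|Z[f^-_1](s_p)|+\int_{0.99}^{1.01}|Z[\partial_uf^-_u](s_p)|\,du.
\]
It is therefore enough to prove the bounds with $\zeta$ replaced by $Z[f]$, where $f$ vanishes on $[2/3,\infty)$, and $f$ and each of its derivatives are bounded by absolute constants.
For $Z[f]$ and $\mathcal{M}$ separately, Lemma \ref{Sievebound} applies with $\mathcal{B}\ll L$.

Let $g(k)$ be the coefficients of $Z[f]\mathcal{M}$.
They vanish for $k>N^{3/4}$.
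After cutting off $f$ and $f_0$ smoothly on the negative axis, Fourier inversion gives
\[
g(k)=\iint_{\mathbb{R}^2}\phi(\xi)\phi_0(\xi')\,\gamma_{\xi,\xi'}(k)\,d\xi\,d\xi',\qquad\gamma_{\xi,\xi'}(k):=\sum_{ml=k}m^{-i\xi/L}\mu(l)l^{-i\xi'/L},
\]
where $\phi(\xi),\phi_0(\xi)\ll(1+|\xi|)^{-4}$.
The function $\gamma=\gamma_{\xi,\xi'}$ is multiplicative, and
\[
|\gamma(p^j)|=|\gamma(p)|\leq\min\Big(2,\frac{\Xi\log p}{L}\Big),\qquad j\geq1,\quad\Xi:=1+|\xi-\xi'|.
\]
Splitting the primes at $N^{1/\Xi}$ and using Mertens' estimates, we find that
\[
\sum_{k\leq N}\frac{|\gamma(rk)|^2}{k}\leq8^{\omega(r)}\prod_{p\leq N}\Big(1+\frac{|\gamma(p)|^2}{p-1}\Big)\ll r^{1/5}\Xi^4,
\]
where $\omega(r)$ is the number of prime divisors of $r$.
By Minkowski's inequality, $g$ satisfies the hypothesis of Lemma \ref{Sievebound} with an absolute constant $\mathcal{B}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Nonvanishing}]
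As a function of $p$, the mollifier $\mathcal{M}(s_p)$ is a linear combination of exponentials $e(-cp\log l)$, and the moduli of the coefficients add up to $O(N^{\delta/2})$.
Theorem \ref{Approximation} therefore gives, for every $\theta\in\mathbb{R}$,
\[
\sum_{p\sim N}(\log p)e(\theta p)\zeta(s_p)\mathcal{M}(s_p)=\sum_{k\geq1}\frac{g(k)}{k^{1/2+it_0}}S(\theta-c\log k)+O(N^{1-\delta/2}),
\]
where $g(k)$ are now the coefficients of $\zeta_Y\mathcal{M}$.
We have $g(1)=1$ and $g(k)\ll k^{1/10}$, and $g(k)=0$ if $1<k\leq N^{\delta/2}$ or $k>N^{\eta_0}$.
By Lemmas \ref{Sbound} and \ref{Resonance},
\begin{equation}\label{Firstmoment}
\sum_{p\sim N}(\log p)e(\theta p)\zeta(s_p)\mathcal{M}(s_p)=S(\theta)+O(N^{1-3\delta/20}).
\end{equation}

We take $\theta=0$, so that the right-hand side is $(1+o(1))N$.
Let $\mathcal{P}$ be the set of primes $p\sim N$ with $|\zeta(s_p)|\geq c_1L^{-1/2}$.
If the absolute constant $c_1>0$ is small enough, then the Cauchy--Schwarz inequality and the bound for $\mathcal{M}$ in Lemma \ref{Secondmoments} show that the primes outside $\mathcal{P}$ contribute at most $N/3$ to \eqref{Firstmoment}.
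Hence, for large $N$,
\[
\frac{N^2}{4}\leq\Big(\sum_{p\in\mathcal{P}}\log p\Big)\Big(\sum_{p\sim N}(\log p)|\zeta(s_p)\mathcal{M}(s_p)|^2\Big)\ll NL\cdot\#\mathcal{P}
\]
with an absolute implied constant.
The theorem follows on taking $N=x/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Meanvalue}]
Let $y\geq1$ be fixed.
By Theorem \ref{Approximation} and Lemmas \ref{Sbound} and \ref{Resonance},
\[
\frac1N\sum_{p\sim N}(\log p)\zeta(s_p)=\sum_{m\leq y}\frac{1}{m^{1/2+it_0}}\cdot\frac{S(-c\log m)}{N}+O\big(y^{-3/10}+N^{-\delta}\big).
\]
If $c\log m$ is irrational, then $S(-c\log m)/N\to0$ by Lemma \ref{Sbound}.
Otherwise $S(-c\log m)/N\to\mu(q_m)/\varphi(q_m)$ by \eqref{Major}.
We saw in the proof of Lemma \ref{Sievebound} that the integers of the second kind are the powers of a single number, so the series in the theorem converges absolutely.
We let first $N$ and then $y$ tend to infinity, sum over dyadic ranges, and remove the weight $\log p$ by partial summation.

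Finally, let $h$ be algebraic and suppose that $c\log m=u/q\neq0$.
Then $m=e^{2\pi u/(hq)}$ is a value of $(-1)^{-2iu/(hq)}$, which is transcendental by the Gelfond--Schneider theorem.
Hence only $m=1$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Meansquare}]
The upper bound follows from Lemma \ref{Secondmoments} by summing over dyadic ranges.
For the lower bound, let $P$ be the product of the primes up to a large constant $y$, and put
\[
E(s):=\sum_{d\mid P}\frac{\mu(d)}{d^s},\qquad R(s):=\sum_{\substack{l\leq N^\delta\\(l,P)=1}}\frac1{l^s},\qquad\mathcal{L}:=R(1)\asymp_yL.
\]
The coefficients $g(k)$ of $\zeta_YE$ are $O_y(1)$ and vanish for $k>N^{\eta_0}$.
For $k\leq Y$ they form the indicator function of $(k,P)=1$.
By Theorem \ref{Approximation},
\[
\sum_{p\sim N}(\log p)\zeta(s_p)E(s_p)\overline{R(s_p)}=\sum_{k\geq1}\sum_{\substack{l\leq N^\delta\\(l,P)=1}}\frac{g(k)}{\sqrt{kl}}\Big(\frac lk\Big)^{it_0}S\Big(-c\log\frac kl\Big)+o(N).
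\]
The terms with $k=l$ give $(1+o(1))N\mathcal{L}$.

In the other terms we write $k=dr$ and $l=dr'$ with $(r,r')=1$.
The sum of $1/d$ over the possible values of $d$ is at most $\mathcal{L}$.
If $k\leq Y$ and $g(k)\neq0$, then $rr'>1$ is coprime to $P$, so that $\hgt(r/r')>y$.
By Lemmas \ref{Sbound} and \ref{Resonance}, these terms contribute $O(N\mathcal{L}y^{-3/10})$, with a constant independent of $y$.
If $k>Y$, then $\hgt(r/r')>N^{\eta-\delta}$, and the contribution is $o(N)$.

For large enough $y$, the whole sum therefore has modulus $\gg_yNL$.
On the other hand, $\sum_{p\sim N}(\log p)|E(s_p)R(s_p)|^2\ll_yNL$ by Lemma \ref{Sievebound}.
The Cauchy--Schwarz inequality now gives $\sum_{p\sim N}(\log p)|\zeta(s_p)|^2\gg NL$, as required.
\end{proof}

\section{Subsets of the primes}
The proof of Theorem \ref{Nonvanishing} used \eqref{Firstmoment} only for $\theta=0$.
The other values of $\theta$ allow us to impose additive conditions on the primes.

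\begin{Theorem}
Let $\mathcal{P}$ be the set of primes in a reduced residue class, or the set of primes $p$ for which $\alpha p$ lies modulo $1$ in a given interval of positive length, where $\alpha$ is irrational.
Then $\zeta(s_p)\neq0$ for a positive proportion of $p\in\mathcal{P}$.
\end{Theorem}
\begin{proof}
Let $\varrho>0$ be the relative density of $\mathcal{P}$ in the primes, and let $\varepsilon>0$.
There is a finite linear combination $\Theta(n)$ of exponentials $e(\theta n)$ such that, for large $N$,
\[
\sum_{p\sim N}(\log p)|\mathbf{1}_{\mathcal{P}}(p)-\Theta(p)|^2\leq\varepsilon^2N.
\]
For a residue class this follows from the orthogonality of additive characters.
For an interval we take a partial sum of the Fourier series of its indicator function and use that $\alpha p$ is uniformly distributed modulo $1$, by Lemma \ref{Sbound} and Weyl's criterion.
Now \eqref{Firstmoment}, Lemma \ref{Secondmoments} and the Cauchy--Schwarz inequality give
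\[
\sum_{\substack{p\sim N\\ p\in\mathcal{P}}}(\log p)\zeta(s_p)\mathcal{M}(s_p)=\big(\varrho+O(\varepsilon)+o(1)\big)N.
\]
We choose $\varepsilon$ small in terms of $\varrho$ and conclude as in the proof of Theorem \ref{Nonvanishing}.
\end{proof}

We end with two limitations of the method.
The constant $c_0$ which it produces is very small, whereas one expects that $\zeta(s_p)\neq0$ with finitely many exceptions.
Moreover, Theorem \ref{Meansquare} gives only the order of the mean square.
In view of the continuous moment one expects that $\sum_{p\leq x}|\zeta(1/2+ip)|^2=(1+o(1))x$.
Our argument does not reach this formula, because $|\zeta(s_n)|^2$ involves about $N$ frequencies for $n\sim N$, which leaves no room for the shortening step in Lemma \ref{TypeII}.

\end{document}
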